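\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\title{Star Products of Wick Type\\
       for K\"ahler Manifolds of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\WL}{\mathcal W\otimes\Lambda}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\SP}{\mathcal S}
\newcommand{\HS}{\mathfrak S}
\newcommand{\D}{\mathbb D}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\proof}{\noindent{\sc Proof: }}
\newcommand{\QED}{\hfill$\square$\medskip}

\newtheorem{LEMMA}{Lemma}[section]
\newtheorem{PROP}[LEMMA]{Proposition}
\newtheorem{THEOREM}[LEMMA]{Theorem}

\begin{document}
\maketitle

\begin{abstract}
We determine which K\"ahler manifolds modelled on a Hilbert space carry a
star product of Wick type with bounded coefficients. This happens if and
only if the curvature and all its covariant derivatives are locally bounded
as operators between Hilbert tensor powers of the tangent space. In finite
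dimension the condition is empty and we recover the theorem of Bordemann and
Waldmann. It holds for the Weil--Petersson universal Teichm\"uller space and
for the completed big cell of a loop group. We also give an explicit
K\"ahler metric for which the existence theorem fails even if no continuity
is asked of the coefficients.
\end{abstract}

\section{Introduction}

Deformation quantization, introduced by Bayen, Flato, Fronsdal, Lichnerowicz
and Sternheimer \cite{BFFLS}, replaces the pointwise product of functions on
a phase space by a formal associative product
\begin{equation}\label{star}
   f*g=fg+\sum_{r=1}^\infty\lambda^rM_r(f,g),\qquad \lambda=2\hbar ,
\end{equation}
whose commutator begins with the Poisson bracket. On a K\"ahler manifold one
may ask that $M_r$ take only holomorphic derivatives of $f$ and only
antiholomorphic derivatives of $g$. Such a product is said to be of Wick
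type. Adapting Fedosov's method \cite{Fed}, Bordemann and Waldmann
\cite[Theorem 4.7]{BW} constructed on every finite-dimensional K\"ahler
manifold a product of Wick type which is Vey, i.e.\ $M_r$ has order $r$ in
each argument. Karabegov \cite{Kar96} independently constructed and
classified all products of Wick type, Neumaier \cite{Neu} obtained all of
them by Fedosov's method, and Gammelgaard \cite{Gam} expressed them as sums
over acyclic graphs.

Wick ordering was invented for infinitely many degrees of freedom, but there
the known results concern special phase spaces. Flat spaces are treated by
Dito \cite{Dito}, who uses functions with Hilbert--Schmidt derivatives, by
Ammari and Nier \cite{AN}, who use polynomials given by bounded operators,
and by Sch\"otz and Waldmann \cite{SW}. Alekseev and Lachowska \cite{AL} give
an algebraic construction for coadjoint orbits of graded Lie algebras,
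including the Virasoro algebra. Collini \cite{Col} carries out Fedosov's
construction for nonlinear wave equations under microlocal conditions. We
know of no existence criterion for curved K\"ahler Hilbert manifolds in
general.

This letter has two purposes. The first is to give such a criterion. We
measure a tensor with $p$ holomorphic and $q$ antiholomorphic slots by its
norm as an operator from the $p$-th to the $q$-th Hilbert tensor power of the
tangent space. Our main result (Theorem \ref{main}) says that a star product
of Wick type with bounded coefficients exists, on some algebra with enough
functions, if and only if all covariant derivatives of the curvature are
locally bounded in this norm. No trace class assumption is made, so the Ricci
tensor need not exist. The norm is that of \cite{AN}, and the acyclicity
found in \cite{Gam} is what suggests that it should suffice. We verify the
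criterion for the restricted Grassmannian, the universal Teichm\"uller space
and loop groups (Theorem \ref{examples}).

The second purpose is to decide whether the theorem of \cite{BW} survives in
infinite dimension with no hypothesis at all, if arbitrary discontinuous
coefficients are allowed. It does not. On the algebra of all smooth functions
it fails for every infinite-dimensional manifold, and for an explicit metric
with polynomial potential it fails on every algebra with enough functions
(Theorem \ref{nogo}). For discontinuous coefficients we prove only these
negative statements, not a characterization. All products are formal in
$\lambda$.

\section{Some Notation}

Let $M$ be a metrizable complex manifold modelled on a separable Hilbert
space $H$ of finite or infinite dimension, and let $E=T^{1,0}M$. Let $h$ be a
smooth K\"ahler metric which defines the topology of each $E_x$. The
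Levi-Civita connection $\nabla=\nabla'+\nabla''$, split by type, and its
exponential map exist as usual \cite{Lang}. In a holomorphic chart
$\nabla=d+\Gamma$ on $E$, with $\Gamma=h^{-1}\partial h$ and curvature
$R=\bar\partial\Gamma$. Repeated indices are summed, and $O(k)$ denotes a
function with vanishing $(k-1)$-jet at the point under consideration.

For all $x$ and $n$ there is a holomorphic chart centred at $x$ with $h(0)=1$
and $\partial^ah(0)=0$ for $1\le a\le n$. Indeed, start with $h(0)=1$. The
tensor $\partial^ah_{k\bar l}$ is symmetric in its holomorphic indices, so
one can use the new coordinates
$\sum_{a=0}^n\partial^ah_{k\bar l}(0)(z,\dots,z)z^k/(a+1)!$. We call such a
chart \emph{normal of order $n$}. In it, ${\nabla'}^af(x)=\partial^af(0)$ for
$a\le n$.

Every tensor splits into components in which each slot is holomorphic or
antiholomorphic. Upper indices are lowered with $h$, so an upper holomorphic
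index counts as an antiholomorphic slot. The \emph{Fock norm} of a component
with $p$ holomorphic and $q$ antiholomorphic slots is
\begin{equation}
  \|T\|=\sup\left\{|T(\xi,\bar\eta)| :
   \xi\in E_x^{\otimes p},\ \eta\in E_x^{\otimes q},\ |\xi|=|\eta|=1\right\},
\end{equation}
where $\xi,\eta$ are algebraic tensors and $|\cdot|$ is the Hilbert norm. For
a general tensor we add the norms of the components. For $q=0$ this is the
Hilbert--Schmidt norm, and $\|h\|=1$. We call $T$ \emph{Fock bounded} if
$\|T\|<\infty$. A smooth tensor field $T$ is \emph{Fock smooth} if
$\|\nabla^kT\|$ is locally bounded for every $k\ge0$. The Fock smooth
functions form an algebra $\F(M)$. In finite dimension every smooth field is
Fock smooth.

By a \emph{contraction} $S\bullet T$ we mean that $n\ge0$ holomorphic slots of
$S$ are contracted with $n$ antiholomorphic slots of $T$. Traces of a single
tensor are not allowed.

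\begin{LEMMA}\label{calculus}
\begin{enumerate}
\item $\|S\bullet T\|\le\|S\|\,\|T\|$. In particular, Fock bounded tensors
      contracted along the edges of a tree give a Fock bounded tensor.
\item An identity between iterated contractions and permutations of slots
      which holds in all finite dimensions holds for Fock bounded tensors.
\item A Fock smooth field is a smooth section of the Banach bundle of Fock
      bounded tensors. Contractions of Fock smooth fields are Fock smooth
      and obey the Leibniz rule.
\end{enumerate}
\end{LEMMA}
\proof
As an operator between Hilbert tensor powers, $S\bullet T$ is
$(S\otimes1)(1\otimes T)$ up to permutations of factors. In a tree we
contract one edge at a time. Each edge joins two separate tensors, so either
orientation is allowed. This proves 1.

For 2, compress all tensors by finite rank orthogonal projections increasing
to $1$. The compressions are uniformly bounded and converge strongly, and
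composition is strongly continuous on bounded sets.

For 3, work in a chart. For a constant vector $v$, the derivative
$\partial_vT$ differs from $\nabla_vT$ by the action of the bounded complex
linear operator $\Gamma(v)$ on the slots of $T$. By induction,
$\|\partial_{v_1}\cdots\partial_{v_k}T\|\le C_k|v_1|\cdots|v_k|$ locally.
Taylor's formula for the scalar functions $T(\xi,\bar\eta)$ then gives
smoothness in the Fock norm. The rest follows from 1.
\QED

Let $\A\subseteq C^\infty(M)$ be a unital subalgebra closed under complex
conjugation. We call $\A$ \emph{ample} if for all $x\in M$, $\xi\in E_x^*$
and $N$ there is $u\in\A$ such that $du(x)=\xi$ and $\bar\partial u$ has
vanishing $N$-jet at $x$. This holds, for instance, if $\A$ contains near
each point the linear functions of some holomorphic chart.

By a \emph{star product} on $\A$ we mean an associative
$\mathbb C[[\lambda]]$-bilinear product (\ref{star}) on $\A[[\lambda]]$ with
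\begin{equation}
   M_1(f,g)=h^{k\bar l}\,\partial_kf\,\bar\partial_lg .
\end{equation}
We put $\{f,g\}=M_1(f,g)-M_1(g,f)$. The product is \emph{Vey} if
$M_r(f,g)(x)$ depends only on the $r$-jets of $f$ and $g$ at $x$. No
continuity is required here. It is a \emph{bounded star product of Wick type}
if the symmetric tensors ${\nabla'}^af$, $f\in\A$, are smooth sections of the
Hilbert bundles $(E^*)^{\otimes a}$ and each $M_r$ is a finite sum
\begin{equation}\label{wick}
   M_r(f,g)=\sum_{a,b\ge1}C_r^{ab}\left({\nabla'}^af,{\nabla''}^bg\right)
\end{equation}
with smooth fields $C_r^{ab}$ of bounded bilinear forms on these Hilbert
bundles and their conjugates. In finite dimension this is the usual notion of
Wick type. The Hilbert--Schmidt norm is the natural one here, since already
on $\mathbb C^n$ the operator $r!\,M_r$ is the Hilbert--Schmidt pairing of
$\partial^rf$ with $\bar\partial^rg$.

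\section{The Fedosov star product on a Hilbert manifold}

In this section we assume that $R$ is Fock smooth. We follow
\cite{Fed,BW}, with one change. In \cite{BW} the properties of the fibrewise
Wick product are derived from its equivalence with the Weyl product. That
equivalence involves a trace and is not available here.

Let $\WL$ consist of the formal series $\sum_{k,s}\lambda^ka_{ks}$, where
$a_{ks}$ is a Fock smooth field with $s$ symmetric slots and a bounded number
of antisymmetric slots. We view it as a form with values in polynomials in
$y\in E_x$ and $\bar y$. Its total degree is $2k+s$. Define
\begin{equation}
  a\circ b=\sum_{n=0}^\infty\frac{\lambda^n}{n!}\,
  h^{k_1\bar l_1}\cdots h^{k_n\bar l_n}\,
  \frac{\partial^na}{\partial y^{k_1}\cdots\partial y^{k_n}}\wedge
  \frac{\partial^nb}{\partial\bar y^{l_1}\cdots\partial\bar y^{l_n}} .
\end{equation}
Each term is a contraction, so the product is defined, and it respects the
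total degree. Let $\ad$ denote the graded commutator, which is always
divisible by $\lambda$. Put
$\delta=dz^k\wedge\partial/\partial y^k+d\bar z^l\wedge\partial/\partial\bar y^l$.
Let $\delta^{-1}$ insert $y+\bar y$ into the first form slot and divide by the
total number of slots; it is zero on $0$-forms. Let $\sigma$ be the
projection onto the part without slots. These maps only rearrange or discard
components, so they act on $\WL$. So does the exterior covariant derivative
$\nabla$. Finally, define $\hat R\in\WL$ by
$\hat R(X,Y)=h(R(X,Y)y,y)$.

\begin{PROP}\label{identities}
The product $\circ$ is associative, $\delta$ and $\nabla$ are graded
derivations, and
\begin{gather*}
  \delta^2=(\delta^{-1})^2=0,\qquad
  \delta\delta^{-1}+\delta^{-1}\delta+\sigma=1,\qquad
  \nabla\delta+\delta\nabla=0,\\
  \delta\hat R=\nabla\hat R=0,\qquad \nabla^2=\lambda^{-1}\ad\hat R .
\end{gather*}
\end{PROP}
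\proof
The statements not involving $\nabla$ or $R$ follow from the
finite-dimensional ones by Lemma \ref{calculus}.2. The map $\nabla$ is a
derivation by Lemma \ref{calculus}.3. It anticommutes with $\delta$ because
the connection is torsion-free, and $\delta\hat R=\nabla\hat R=0$ are the
Bianchi identities. If $A$ is skew-Hermitian and $\hat A=h(Ay,y)$, only
single contractions occur in $[\hat A,b]$, and
\[
  \lambda^{-1}[\hat A,b]=-(Ay)^k\frac{\partial b}{\partial y^k}
   -\overline{(Ay)^l}\frac{\partial b}{\partial\bar y^l}.
\]
This is the action of $A$ on covariant tensors. Taking $A=R(X,Y)$ gives the
last identity.
\QED

Recursion on the total degree gives a unique $1$-form $r\in\WL$ of total
degree at least $3$ with
\begin{equation}\label{r}
   r=\delta^{-1}\left(\hat R+\nabla r+\lambda^{-1}r\circ r\right).
\end{equation}
Put $D=-\delta+\nabla+\lambda^{-1}\ad r$ and
$K=\delta^{-1}(\nabla+\lambda^{-1}\ad r)$. The operator $K$ raises the total
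degree.

\begin{THEOREM}\label{fedosov}
We have $D^2=0$. The map $\tau=\sum_{n\ge0}K^n$ is a bijection from
$\F(M)[[\lambda]]$ onto the $0$-forms annihilated by $D$, with inverse
$\sigma$. Hence $f*g=\sigma(\tau(f)\circ\tau(g))$ is an associative product
on $\F(M)[[\lambda]]$.
\end{THEOREM}
\proof
If $b$ has positive form degree and $Db=\delta^{-1}b=0$, then
$b=\delta^{-1}\delta b=Kb$, so $b=0$. Apply this to
$\Omega=\hat R+(\nabla-\delta)r+\lambda^{-1}r\circ r$. Proposition
\ref{identities} gives $D^2=\lambda^{-1}\ad\Omega$ and $D\Omega=0$, and
(\ref{r}) gives $\delta^{-1}\Omega=0$. Thus $\Omega=0$ and $D^2=0$.

For a $0$-form $a$ we have $\delta^{-1}Da=\sigma a+Ka-a$. Applying the first
remark to $b=Da$, we see that $Da=0$ is equivalent to $a=\sigma a+Ka$, that
is, to $a=\tau(\sigma a)$. The kernel of the derivation $D$ is a subalgebra.
\QED

\begin{THEOREM}\label{existence}
The product $*$ is a bounded Vey star product of Wick type on $\F(M)$. It
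satisfies $\overline{f*g}=\bar g*\bar f$ and is invariant under holomorphic
isometries. Each $\|C_r^{ab}(x)\|$ is bounded by a polynomial in finitely
many $\|\nabla^kR(x)\|$, and this polynomial is independent of $M$ and its
dimension. In finite dimension $*$ is the product of \cite{BW}.
\end{THEOREM}
\proof
Conjugation is a graded anti-automorphism of $\circ$, and $\hat R$ is
imaginary. So $\bar r=-r$ by uniqueness in (\ref{r}). Hence $\tau$ commutes
with conjugation and $\overline{f*g}=\bar g*\bar f$. Invariance is clear. In
finite dimension $r$ is $2i$ times the element $r'$ of \cite{BW}, so the
products agree.

It remains to establish (\ref{wick}). We use a projection argument as in
\cite{Kar99,Neu}. In $a\circ b$ no $\bar y$ of $a$ and no $y$ of $b$ is
removed. By induction in (\ref{r}), every term of $r$ therefore contains at
least one $y$ and one $\bar y$. Let $\pi'$ project onto the terms without
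antiholomorphic slots, and $\pi''$ onto those without holomorphic slots. Then
$\pi'(r\circ a)=0$ and $\pi'(a\circ r)=\pi'(\pi'a\circ r)$. It follows that
\[
  \pi'\tau(f)=\sum_{n\ge0}{K'}^nf,\qquad
  K'a=\delta^{-1}\left(\nabla'a-\lambda^{-1}\pi'(a\circ r)\right).
\]
Give a term of order $\lambda^k$ and degree $s$ in $y$ the weight $k+s$. In
$\lambda^{-1}\pi'(a\circ r)$, a term with $n$ contractions gains
$\lambda^{n-1}$, loses $n$ factors $y$ from $a$, and gains at least one from
$r$. Since $\delta^{-1}$ adds another $y$, the operator $K'$ raises the
weight by at least one. It takes at most one derivative, in a holomorphic
direction.

Thus $\pi'\tau(f)$ begins with $f+\partial f(y)$. Its part of weight
$w\ge1$ is a finite sum of Fock smooth operator fields applied to
${\nabla'}^af$ with $1\le a\le w$. These fields are universal iterated
contractions of $h$ and the $\nabla^kR$. The conjugate statement holds for
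$\pi''\tau(g)$. Finally,
\[
   f*g=\sigma\left(\pi'\tau(f)\circ\pi''\tau(g)\right),
\]
and a term of weight $w$ in either factor contributes only to the orders
$\lambda^r$ with $r\ge w$. This gives (\ref{wick}) with $a,b\le r$ and the
required $M_1$. The bounds follow from Lemma \ref{calculus}.1.
\QED

We still have to show that there are enough Fock smooth functions.

\begin{PROP}\label{ample}
The algebra $\F(M)$ is ample.
\end{PROP}
\proof
Use $\exp_x$ to identify a neighbourhood of $x$ with a ball in $V=E_x$, and
trivialize $E$ by parallel transport along rays. In this unitary frame let
$R_k(v)$ represent $\nabla^kR$, let $A(v)$ be the connection form, and let the
real linear map $\theta(v):V\to V$ be the differential of $\exp_x$. For a
function $T$ on the ball with values in tensors over $V$, write $T\in F^m$ if
its ordinary derivatives of order at most $m$ have locally bounded Fock norm
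with respect to the flat structure of $V$. The class $F^m$ is closed under
contraction along one slot. The Jacobi equation and the structure equations
give
\begin{align*}
  \theta(v)w&=w+\int_0^1t(1-t)\,R_0(tv)\big(v,\theta(tv)w\big)v\,dt,\\
  A(v)w&=\int_0^1t\,R_0(tv)\big(v,\theta(tv)w\big)\,dt,\\
  dR_k&=R_{k+1}\circ\theta-A\cdot R_k .
\end{align*}

All $R_k$ lie in $F^0$ by assumption. Suppose they all lie in $F^m$. Every
segment $[0,v]$ has a convex neighbourhood on which the derivatives of $R_0$
up to order $m$ are uniformly Fock bounded. Iterating the first equation
there expresses $\theta$ as a series whose $n$-th term is an integral, over an
$n$-simplex, of a product of $n$ operators $w\mapsto R_0(t_iv)(v,w)v$ with a
scalar kernel bounded by $1$. The derivatives of this term up to order $m$
have Fock norm at most $C^n/n!$. So $\theta\in F^m$. The other two equations
give $A\in F^m$ and $R_k\in F^{m+1}$. Hence $\theta,A\in F^\infty$.

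Let $J$ be the complex structure of $V$. A bounded real linear operator is
Fock bounded iff its commutator with $J$ is Hilbert--Schmidt. The identities
$[J,\theta^{-1}]=-\theta^{-1}[J,\theta]\theta^{-1}$ and
$d\theta^{-1}=-\theta^{-1}(d\theta)\theta^{-1}$ thus give
$\theta^{-1}\in F^\infty$. Since $\nabla T=(dT+A\cdot T)\circ\theta^{-1}$,
every function in $F^\infty$ is Fock smooth. In particular $\F(M)$ contains
$\chi(|v|^2)P(v,\bar v)$ for every Fock bounded polynomial $P$ and every
cut-off function $\chi$ of small support.

It remains to correct the linear function $\xi$ order by order. Suppose that
$u=\xi+O(2)$ is a Fock bounded polynomial with $\bar\partial u=O(m)$,
$m\ge1$. The complex structure of $M$ is $\theta^{-1}J\theta\in F^\infty$, and
it equals $J$ at $0$. So the Taylor term $\alpha$ of degree $m$ of
$\bar\partial u$ is a Fock bounded $(0,1)$-form on $V$. It is
$\bar\partial_V$-closed because $\bar\partial^2u=0$. If $\alpha_q$ is its part
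of degree $q$ in $\bar v$, then $P=\sum_q\alpha_q(\bar v)/(q+1)$ is Fock
bounded, homogeneous of degree $m+1$, and satisfies
$\bar\partial_VP=\alpha$. Hence $\bar\partial(u-P)=O(m+1)$.
\QED

\section{The necessity of the curvature condition}

We now drop the assumption on $R$. Let $*$ be any bounded star product of
Wick type on an ample algebra $\A$, and fix $x\in M$. We shall let $\A$ act on
a formal Fock space of jets at $x$, in the spirit of the GNS construction of
\cite{BW98}, and read off the curvature from this action.

Let $\A_N$ be the algebra of those $u\in\A$ for which $u(x)=0$ and
$\bar\partial u$ has vanishing $N$-jet at $x$. We write $\equiv$ for a
relation which holds for any prescribed finite number of coefficients, and of
their derivatives at $x$, as soon as $N$ is large enough. The required $N$
will not depend on the functions involved. For $u\in\A_N$, the section
${\nabla''}^bu$ vanishes at $x$ to an order which grows with $N$. This is also
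true in the Hilbert bundle, because the section is smooth there. So
(\ref{wick}) gives
\begin{equation}\label{sep}
   f*u\equiv fu,\qquad \bar u*f\equiv\bar uf\qquad(u\in\A_N,\ f\in\A).
\end{equation}
For the same reason such relations may be $*$-multiplied by elements of $\A$.

Let $\SP_a$ be the Hilbert space of homogeneous Hilbert--Schmidt polynomials
of degree $a$ in $y\in E_x$. The Fock pairing
$\langle\phi,\psi\rangle=\phi(\partial/\partial\bar y)\psi|_{\bar y=0}$
identifies $\bar\SP_a$ with the dual of $\SP_a$. Put
$f'_a={\nabla'}^af(x)(y,\dots,y)/a!\in\SP_a$, and define $g''_b\in\bar\SP_b$
likewise. The jet maps $j'f=\sum_af'_a$ and $j''g=\sum_bg''_b$ are
multiplicative. By (\ref{wick}) there are bounded bilinear forms $B_r^{ab}$
with
\[
   (f*g)(x)=\sum_{r,a,b\ge0}\lambda^rB_r^{ab}(f'_a,g''_b).
\]

\begin{LEMMA}\label{leading}
\begin{enumerate}
\item For $1\le a\le m$ and every $N$, the jets $j'(u_1\cdots u_a)$ with
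      $u_i\in\A_N$, truncated at degree $m$, span a dense subspace of
      $\SP_a\oplus\dots\oplus\SP_m$.
\item $B_r^{ab}=0$ if $a>r$ or $b>r$, and $B_r^{rr}$ is the Fock pairing.
\end{enumerate}
\end{LEMMA}
\proof
By ampleness, the components of degree $a$ of these jets span a dense
subspace of $\SP_a$. The span for $a$ contains the span for $a+1$. So 1
follows by downward induction on $a$.

By (\ref{sep}), any $*$-word ending in some $u_i$ is $\equiv0$ at $x$. Hence
\begin{align*}
  \big((u_1\cdots u_a)*g\big)(x)
   &\equiv[u_1,[u_2,\dots[u_a,g]_*\dots]_*]_*(x)\\
   &=\lambda^a\{u_1,\{u_2,\dots\{u_a,g\}\dots\}\}(x)
     +O(\lambda^{a+1}).
\end{align*}
Together with 1 and its conjugate, this gives $B_r^{ab}=0$ for $a>r$. The
case $b>r$ follows by applying this to the product
$\overline{\bar g*\bar f}$. For $g=\bar v_1\cdots\bar v_a$ with $v_i\in\A_N$,
the iterated bracket at $x$ is the permanent of the matrix
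$\langle du_i,d\bar v_j\rangle$. This identifies $B_a^{aa}$.
\QED

\begin{LEMMA}\label{brackets}
Fix $n\ge2$ and a normal chart of order $2n$ at $x$. Let each $w_i$ range over
the linear functions of the chart, or over their conjugates. Then the
multilinear form
$\{w_1,\{w_2,\dots\{w_{n-1},w_n\}\dots\}\}(x)$ is Fock bounded. Its norm is
at most a universal polynomial in finitely many $\|C_r^{ab}(x)\|$.
\end{LEMMA}
\proof
Put $\lambda=t^2$, $j'_tf=\sum_at^af'_a$ and $j''_tg=\sum_bt^bg''_b$. Then
\[
   (f*g)(x)=\langle j'_tf,\,G\,j''_tg\rangle,\qquad G=\sum_kt^kG_k ,
\]
where the block of $G_k$ from $\bar\SP_b$ to $\bar\SP_a$ represents
$B_r^{ab}$ with $2r=k+a+b$. By Lemma \ref{leading}.2, only $k\ge|a-b|$ occurs,
and $G_0=1$. So $G$ is an invertible operator on
$(\bigoplus_b\bar\SP_b)[[t]]$. Each block of each coefficient of $G^{\pm1}$ is
bounded by a universal polynomial in finitely many $\|C_r^{ab}(x)\|$.

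For $u\in\A_N$, let $\rho(\bar u)$ be multiplication by $j''_t\bar u$. Put
$\rho(u)=G^{-1}P_uG$, where $P_u=(j'_tu)(\partial/\partial\bar y)$. We claim
that
\begin{equation}\label{module}
   j''_t(w*g)\equiv\rho(w)\,j''_tg\qquad\mbox{for }w=u\mbox{ and }w=\bar u .
\end{equation}
For $w=\bar u$ this is (\ref{sep}). For $w=u$, put
$\Delta=Gj''_t(u*g)-P_uGj''_tg$. For all $f\in\A$, associativity and
(\ref{sep}) give
\[
   \langle j'_tf,\Delta\rangle=(f*u*g)(x)-((fu)*g)(x)\equiv0 .
\]
Let $\Delta_{ka}\in\bar\SP_a$ be the components of the coefficient of $t^k$ in
$\Delta$. They vanish for $a>k$. The left side above is
$\sum t^{a+k}\langle f'_a,\Delta_{ka}\rangle$. If it vanishes modulo $t^{2m}$
for all $f$, Lemma \ref{leading}.1 gives $\Delta_{ka}=0$ for $a+k<2m$, so
$\Delta$ vanishes modulo $t^m$. This proves (\ref{module}).

Consequently, if $N$ is large and each $w_i$ is $u_i$ or $\bar u_i$ with
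$u_i\in\A_N$, the iterated bracket at $x$ is the coefficient of $t^{2n-2}$ in
\begin{equation}\label{word}
   \big\langle1,\,[\rho(w_1),[\rho(w_2),\dots
     [\rho(w_{n-1}),\rho(w_n)]\dots]]\,1\big\rangle .
\end{equation}
In the normal chart, the Taylor polynomial of $u_i$ of order $2n$ is the
truncation of $j'u_i$. Both sides of this equality therefore depend
continuously on these truncated jets in the Hilbert--Schmidt norm. By Lemma
\ref{leading}.1 the equality remains true for linear functions $\xi$, with
\[
   \rho(\bar\xi)=t\,\bar\xi(\bar y),\qquad
   \rho(\xi)=t\,G^{-1}\xi(\partial/\partial\bar y)\,G .
\]

Multiplication is a bounded operator
$\bar E_x^*\otimes\bar\SP_b\to\bar\SP_{b+1}$ on the Hilbert tensor product.
Differentiation is its adjoint $\bar\SP_{b+1}\to\bar E_x^*\otimes\bar\SP_b$.
Thus each coefficient of (\ref{word}) is a finite sum of compositions of
these operators and of blocks of $G^{\pm1}$, tensored with identities. Every
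antiholomorphic $w_i$ supplies one input factor and every holomorphic $w_i$
one output factor. This is the asserted bound.
\QED

We can now state the main result.

\begin{THEOREM}\label{main}
For a K\"ahler manifold $M$ modelled on a separable Hilbert space, the
following are equivalent:
\begin{enumerate}
\item The Fock norm of $\nabla^kR$ is locally bounded for every $k\ge0$.
\item Some ample algebra of functions on $M$ carries a bounded star product
      of Wick type.
\end{enumerate}
In this case $\F(M)$ is ample and carries the canonical Vey star product of
Wick type of Theorem \ref{existence}.
\end{THEOREM}
\proof
That 1 implies 2 and the last sentence is the content of Theorem
\ref{existence} and Proposition \ref{ample}.

Assume 2. Fix $k$ and $x$, and use a normal chart of order $2(k+4)$. We have
\[
   \{z^i,\bar z^j\}=h^{i\bar j},\qquad
   \{z^i,F\}=h^{i\bar j}\bar\partial_jF,\qquad
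   \{\bar z^j,F\}=-h^{i\bar j}\partial_iF .
\]
Bracket $h^{i\bar j}$ successively with $m$ coordinates or conjugate
coordinates and evaluate at $0$. The result is, up to sign, the corresponding
$m$-th partial derivative of $h^{i\bar j}$, plus tree contractions of
derivatives of $h^{-1}$ of order less than $m$. By Lemma \ref{brackets}, Lemma
\ref{calculus}.1 and induction on $m$, all derivatives of $h^{-1}$ at $0$ of
order at most $k+2$ are Fock bounded. Since $\Gamma=-(\partial h^{-1})h$, the
tensor $\nabla^kR(x)$ is a finite sum of tree contractions of these
derivatives. So $\|\nabla^kR(x)\|$ is at most a universal polynomial in
finitely many $\|C_r^{ab}(x)\|$, and these are locally bounded in $x$.
\QED

\section{Manifolds without star products}

One might hope to avoid the curvature condition by subtracting divergent
terms, at the price of discontinuous coefficients. We show that this is
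impossible in general. In this section $\dim M=\infty$, and neither
boundedness nor (\ref{wick}) is assumed. Denote orthonormal coordinates on $H$
by $s,z_0,z_1,z_2,\dots$, and put
\[
   c=\sum_{i\ge1}\left(z_i^3+z_0z_i^2\right).
\]

\begin{LEMMA}\label{obstruction}
Take a holomorphic chart centred at $x$ with $h(0)=1$. If $\A$ contains
functions $f=c+\bar c+O(4)$ and $u_i=z_i+O(2)$ for $i\ge0$, then $\A$ carries
no Vey star product.
\end{LEMMA}
\proof
Suppose it does. Then $M_r(F,F')(x)=0$ whenever $F$ or $F'$ is $O(r+1)$. The
algebra contains $q=M_1(u_0,f)=\sum_{i\ge1}\bar z_i^2+O(3)$. Fix $i\ge1$, and
take the coefficient of $\lambda^3$ at $x$ in
\[
   (f*q)*\bar u_i-(f*\bar u_i)*q=f*[q,\bar u_i]_* .
\]
The right side contributes nothing, because $f=O(3)$ and the commutator is
divisible by $\lambda$. On the left we use $fq=O(5)$, $M_1(f,q)=O(3)$,
$f\bar u_i=O(4)$, $q=O(2)$ and $\bar u_i(x)=0$. What remains is
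\[
   \partial_iM_2(f,q)(x)=M_2\big(M_1(f,\bar u_i),q\big)(x)
     =M_2\big(3u_i^2+2u_0u_i,\,q\big)(x).
\]
In the same way, the coefficient of $\lambda^2$ in
$(u_j*u_i)*q=u_j*(u_i*q)$ gives
\[
   M_2(u_ju_i,q)(x)=M_1\big(u_j,M_1(u_i,q)\big)(x)=2\delta_{ij}.
\]
Hence $\partial_iM_2(f,q)(x)=6$ for every $i\ge1$. But $M_2(f,q)$ is
differentiable, so its partial derivatives are square summable.
\QED

\begin{THEOREM}\label{nogo}
\begin{enumerate}
\item For no infinite-dimensional $M$ does $C^\infty(M)$ carry a Vey star
      product.
\item Let $M$ be a small ball around $0$ in $\ell^2$ with the K\"ahler
      potential
      \[
         \Phi=|s|^2+\sum_{i\ge0}|z_i|^2+|s|^4(c+\bar c).
      \]
      Then no ample algebra of functions on $M$ carries a Vey star product.
\end{enumerate}
\end{THEOREM}
\proof
The first part follows from the lemma by using cut-off functions.

For the second, suppose that an ample algebra $\A$ carries a Vey star
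product. Then $\A$ contains suitable $u_i$ and is closed under $M_1$. We
construct $f$ from the curvature. For a function $u$ put
\[
   n=M_1(u,\bar u),\qquad
   F=M_1\big(u,M_1(n,\bar u)\big)-2M_1(n,n).
\]
First let $u$ be holomorphic, and let $X$ be the vector field
$M_1(\cdot,\bar u)$. Then $\nabla'X=0$, so
$\partial n={\nabla'}^2u(X,\cdot)$ and $M_1(n,\bar u)={\nabla'}^2u(X,X)$.
Moreover $\nabla_{\bar X}X$ is the vector dual to $\bar\partial n$. Applying
$\bar X=M_1(u,\cdot)$, we find
\[
   F=(\nabla_{\bar X}{\nabla'}^2u)(X,X)=-du\big((\bar X\Gamma)(X,X)\big).
\]
For our potential $h=1+O(5)$, and so
$\bar\partial_l\Gamma^m_{jk}
=\partial_j\partial_k\bar\partial_l\bar\partial_m\Phi+O(4)$, which is $O(3)$.
If $u=s+O(2)$, it follows that
\[
   F=-\partial_s^2\bar\partial_s^2\Phi+O(4)=-4(c+\bar c)+O(4).
\]
The $3$-jet of $F$ depends only on the $6$-jet of $u$. The same formula
therefore holds for $u\in\A_6$ with $du(0)=ds$, and such a $u$ exists by
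ampleness. Lemma \ref{obstruction} with $f=-F/4$ gives a contradiction.
\QED

\section{Examples}

Let $\HS$ be the Hilbert space of Hilbert--Schmidt operators $K_1\to K_2$
between two Hilbert spaces. It carries the K\"ahler potentials
$\Phi_\pm(Z)=\pm\log\det(1\pm Z^*Z)$, where for $\Phi_-$ we require
$Z^*Z<1$. The potential $\Phi_+$ describes the standard charts of the
restricted Grassmannian \cite{PS}.

\begin{PROP}\label{pullback}
Let $Z$ be a holomorphic map from an open subset of $H$ to the domain of
$\Phi_\pm$ whose differential is bounded below at each point. Suppose that for
every $k$ the derivative $d^kZ$ is locally bounded as an operator
$H^{\otimes k}\to\HS$. Then the metric with potential $\Phi_\pm\circ Z$ has
Fock smooth curvature.
\end{PROP}
\proof
A derivative of $\Phi_\pm$ of order at least two is a linear combination of
traces of words in the holomorphic arguments $X_i$, the antiholomorphic
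arguments $Y_j^*$, and the operators $Z$, $Z^*$, $(1\pm Z^*Z)^{-1}$. Under
$\HS=K_2\otimes\bar K_1$, such a trace is the tensor product of the bilinear
forms given by the operators between cyclically consecutive arguments.
Between an $X$ and a $Y^*$ stands a bounded operator. Between two $X$'s or two
$Y^*$'s stands an operator which maps one of $K_1,K_2$ to the other. It
contains a factor $Z^*$ or $Z$ and is therefore Hilbert--Schmidt. In both
cases the bilinear form has locally bounded Fock norm, and hence so has the
trace.

By the chain rule, the partial derivatives of the induced metric $h$ are sums
of tree contractions of these tensors with the $d^kZ$ and their conjugates.
Finally, $\nabla^kR$ is a sum of tree contractions of $h^{-1}$ and of
derivatives of $h$. Lemma \ref{calculus}.1 completes the proof.
\QED

We apply this to two spaces. The first is the identity component $T_0(1)$ of
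the universal Teichm\"uller space. We use the following results of Takhtajan
and Teo \cite{TT}. With the Weil--Petersson metric, $T_0(1)$ is a K\"ahler
Hilbert manifold on which the right translations act transitively by
holomorphic isometries. A chart at the origin is given by a ball in the
Hilbert space of Beltrami differentials $\mu=(1-|z|^2)^2\bar\phi$ on the unit
disc $\D$, where $\phi$ is holomorphic and
$|\mu|_H^2=\int_\D|\phi|^2(1-|z|^2)^2<\infty$. A positive multiple of
$\Phi_-(Z(\mu))$ is a potential, where $Z(\mu)$ is the Grunsky operator. (We
have interchanged the inside and outside of $\D$ relative to \cite{TT}.) The
boundedness of the Riemannian curvature operator of $T_0(1)$, which groups the
slots of $R$ differently from the Fock norm, is due to Huang and Wu
\cite{HW}.

For the second, let $\mathfrak g\subseteq M_d(\mathbb C)$ be the complexified
Lie algebra of a compact group $G\subseteq U(d)$. Let $H$ be the Bergman space
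of square integrable holomorphic maps $A:\D\to\mathfrak g$. Solve $g'=Ag$,
$g(0)=1$, and put
\begin{equation}\label{loop}
   Z(A)(x,y)=\frac{g(x)g(y)^{-1}-1}{x-y}.
\end{equation}
Let $H_+\oplus H_-$ be the Hardy decomposition of $L^2(S^1,\mathbb C^d)$. For
$A$ smooth up to the boundary, Cauchy's formula shows that (\ref{loop}) is the
kernel of the operator $H_-\to H_+$ whose graph is $gH_-$. These subspaces
form the big cell in the Grassmannian model of the based loop group of $G$
\cite[Chapter 8]{PS}, with the roles of $H_\pm$ exchanged. We call $H$, with
the potential $\Phi_+\circ Z$, the \emph{completed big cell}. The proof below
shows that it is a K\"ahler Hilbert manifold.

\begin{THEOREM}\label{examples}
The restricted Grassmannian, the Weil--Petersson space $T_0(1)$ and the
completed big cell of a loop group satisfy the conditions of Theorem
\ref{main}. In particular, $T_0(1)$ carries a right invariant star product of
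Wick type.
\end{THEOREM}
\proof
For the Grassmannian, apply Proposition \ref{pullback} to the identity map.

By homogeneity it suffices to treat $T_0(1)$ near $0$. Let $w=z+O(1/z)$ solve
$\bar\partial w=\mu\,\partial w$, with $\mu=0$ outside $\D$. Its Grunsky
coefficients $b_{mn}$ and Faber polynomials $F_n$ satisfy
$F_n(w(z))=z^n+n\sum_mb_{mn}z^{-m}$ for $|z|>1$, and
$Z(\mu)=(\sqrt{mn}\,b_{mn})$ \cite{Pom}. The function $F_n\circ w$ solves the
same Beltrami equation. Hence
$\bar\partial(F_n\circ w)=(1-\mu S)^{-1}\mu\,nz^{n-1}$, where the contraction
operator $S$ is the Beurling transform compressed to $L^2(\D)$. Expanding the
Cauchy transform of this function at infinity gives
\[
   Z(\mu)=\sum_{k\ge1}\iota^T(\mu S)^{k-1}\mu\,\iota .
\]
Here $\iota:\ell^2\to L^2(\D)$ is the isometry given by the functions
$\sqrt{n/\pi}\,z^{n-1}$, and $\iota^T$ is its transpose.

The Bergman kernels with weights $1$ and $(1-|z|^2)^2$ give
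\[
   \|\mu\iota\|_{\rm HS}^2=\frac1\pi|\mu|_H^2,\qquad
   \sum_i|\mu_i(z)|^2=\frac3\pi<1
\]
for an orthonormal basis $(\mu_i)$ of $H$. For Hilbert--Schmidt operators
$X_i:\ell^2\to L^2(\D)$, the pointwise Cauchy--Schwarz inequality now yields
\[
   \Big\|\sum_i\mu_iSX_i\Big\|_{\rm HS}^2\le\sum_i\|X_i\|_{\rm HS}^2 .
\]
By induction, the $k$-th term of $Z$ has norm at most $1$ as an operator
$H^{\otimes k}\to\HS$. All derivatives of $Z$ are therefore bounded in this
sense for $|\mu|_H<1/2$. The differential is bounded below because $Z$ induces
the Weil--Petersson metric. So Proposition \ref{pullback} applies.

For the loop group, $\HS$ is the matrix valued Hardy space of the bidisc.
Expand $g(x)g(y)^{-1}$ in iterated integrals along a path $\gamma$ from $y$ to
$x$. The symmetric $k$-linear term of (\ref{loop}) satisfies
\[
   |Z_k(A_1,\dots,A_k)(x,y)|\le
   \frac1{k!\,|x-y|}\prod_{i=1}^k\int_\gamma|A_i|\,|dz| .
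\]
Let $x,y\in S^1$ have angular distance $\varphi$, and put
$\varrho=1-|x-y|/2$. Take for $\gamma$ the polygon through
$y,\varrho y,\varrho x,x$. Then
\[
   \int_\gamma|z|^{n-1}|dz|\le4\int_\varrho^1v^{n-1}dv
   \le\frac4n\min(1,n\varphi).
\]

Normalize the norm of $H$ so that $\sqrt n\,z^{n-1}X_\alpha$ is an orthonormal
basis, with $(X_\alpha)$ an orthonormal basis of $\mathfrak g$. Below, $C$
denotes constants depending only on $G$. The map $Z_k$ sends a basis tensor
with $n_1+\dots+n_k=N$ to a homogeneous polynomial of degree $N-1$, so
different $N$ have orthogonal images. On the torus the squared modulus of this
polynomial is at most
\[
   \frac{C^k}{k!^2\varphi^2}\prod_{i=1}^k\frac{\min(1,n_i\varphi)^2}{n_i}.
\]
One of the $n_i$ is at least $N/k$ and is determined by the others. For each
of the others we use
$\sum_{n\le N}\min(1,n\varphi)^2/n\le2+\log^+(N\varphi)$. The squared
Hilbert--Schmidt norm of the block of $Z_k$ with given $N$ is thus at most
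\[
   \frac{C^k}{k!^2}\int_0^\pi\frac{\min(1,N\varphi)^2}{N\varphi^2}
   \big(2+\log^+(N\varphi)\big)^{k-1}d\varphi\le\frac{C^k}{k!},
\]
uniformly in $N$, by the substitution $v=N\varphi$. Hence
$Z_k:H^{\otimes k}\to\HS$ has norm at most $C^k/\sqrt{k!}$. So $Z$ is entire,
and its derivatives are locally bounded on Hilbert tensor powers. Finally,
$Z(A)(x,x)=A(x)$, and restriction to the diagonal is bounded from the Hardy
space of the bidisc to the Bergman space. Thus $dZ$ is bounded below, and
Proposition \ref{pullback} applies again.
\QED

Symmetry alone does not imply the curvature condition. The quadric in
$\mathbb P(\ell^2)$ is a Hermitian symmetric space with local potential
$\log(1+|z|^2+\frac14|\sum_iz_i^2|^2)$. Its curvature at $0$ is a Fock bounded
tensor plus a non-zero multiple of $\delta_{ij}\delta_{\bar k\bar l}$, which
has infinite Fock norm. By Theorem \ref{main}, no ample algebra on the quadric
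carries a bounded star product of Wick type.

\end{document}
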